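\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sEnd}{\mathit{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cc}{\mathrm{c}}

\title{Higgs fields and curve-semistability on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruzzo and Peragine proved that, on a non-isotrivial Weierstrass fibration, the Higgs fields on a bundle with reduced spectral curve are vertical, and that they are scalar if the bundle is also fiberwise regular and a numerical condition holds. We give short proofs of both statements. The first follows by counting the zeros of some traces, and the second from the restriction sequence of the spectral curve. We also prove their application to curve-semistability directly, and without its hypotheses: on any complex elliptic surface, a curve-semistable Higgs bundle has vanishing discriminant.
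\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give short proofs of the results of Bruzzo and Peragine \cite{BP} on the structure of Higgs fields on elliptic surfaces, and of their application to a conjecture on semistable Higgs bundles. We start from the conjecture.

For a vector bundle $V$ of rank $r$ on a smooth complex projective variety $Y$, write
$$
\Delta(V):=2r\cc_2(V)-(r-1)\cc_1(V)^2=\cc_2(\sEnd\,V)\in H^4(Y,\mathbb{Q})
$$
for its \emph{discriminant}. A bundle, or a Higgs bundle, is \emph{curve-semistable} if all its pull-backs to smooth irreducible projective curves are semistable. By \cite{Nak,BHR}, the curve-semistable vector bundles are the slope-semistable ones with $\Delta=0$. The Higgs analogue was proposed in \cite{BHR,BGO}:

\begin{conj}\label{conj}
A Higgs bundle $(V,\phi)$ on a smooth complex polarized variety is curve-semistable if and only if it is slope-semistable and $\Delta(V)=0$.
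\end{conj}

The ``if'' part is proved in those papers, and restriction to a general complete intersection curve shows that curve-semistability implies semistability. What is at stake is therefore the vanishing of $\Delta$. It holds on varieties with nef tangent bundle \cite{BL}, on K3 surfaces \cite{BLL}, in rank two \cite{BGH}, and for nilpotent fields in rank three \cite{BGO3}. Huang \cite{Huang} has recently given a counterexample of rank four on the symmetric square of a plane quintic.

The surfaces studied in \cite{BP} are the non-isotrivial Weierstrass fibrations $\pi:X\to B$ whose singular fibers are nodal. Let $g$ be the genus of $B$, let $d\geqslant1$ be the degree of the fundamental line bundle, and let $V$ be a rank $r$ bundle on $X$ with vertical determinant. The main results of \cite{BP} (Corollary 4.3 and Propositions 4.5 and 5.6 there) are the following; the terminology is recalled in the next sections.
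\begin{enumerate}
\item[(A)] If $V$ is semistable on a general fiber and its spectral curve $C$ is reduced, then all Higgs fields on $V$ are vertical.
\item[(B)] Let $V$ be fiberwise regular, with $r\geqslant2$. If $C$ is integral and $d\geqslant 2g-1$, or if $C$ is reduced and $\cc_2(V)\geqslant(r-1)d+2g-1$, then all Higgs fields on $V$ are scalar.
\item[(C)] Over $\mathbb{C}$, Conjecture \ref{conj} holds for $(V,\phi)$ if $V$ is fiberwise semistable, $r\geqslant 2$, $\cc_2(V)\geqslant rd+2g$, and $C$ is general in its linear system.
\end{enumerate}

In \cite{BP}, statement (A) is proved by means of the relative Kodaira--Spencer class, which shows that $\Omega_X$ restricts to the Atiyah bundle on a general fiber. We replace this with a count of zeros. The component of a Higgs field along the fibers vanishes at the critical points of $\pi$, and these are so many that the traces of all its powers must be zero. So this component is nilpotent. But the endomorphisms of $V$ embed in the functions on $C$, and $C$ is reduced (Proposition \ref{vertical}).

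The proof of (B) in \cite{BP} relies on the description of $\pi_\ast\sEnd\,V$ by Friedman, Morgan and Witten \cite{FMW}, on the universal spectral cover, and on a computation of direct images over the relative moduli space. We need none of these. The embedding just mentioned takes a few lines to construct, and reduces (B) to the vanishing of $H^1$ of one line bundle on $X$ (Proposition \ref{scalar}). Our proofs of (A) and (B) also allow cuspidal fibers.

Statement (C) is deduced in \cite{BP} from (B), Bertini's theorem, a regularity criterion, and the theorem of \cite{Nak,BHR}. A later preprint of Capasso \cite{Cap} treats all Higgs bundles on minimal elliptic surfaces with a section, using induction on the rank and the $\mathbb{C}^\times$-action on moduli spaces of Higgs sheaves. We observe instead that, if $(V,\phi)$ is curve-semistable, then $\sEnd\,V$ becomes nef after twisting by a multiple of a fiber. The twisted bundle has $\cc_1^2=0$, and hence $\cc_2=0$. This proves the conjecture on every elliptic surface (Proposition \ref{discriminant}), independently of (A) and (B).

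The paper is organized as follows. Section \ref{surfaces} contains the count of zeros, and Section \ref{bundles} the embedding of the endomorphisms. Statements (A) and (B) are proved in Section \ref{higgs}, and (C) in Section \ref{last}.

\subsection*{Notations and conventions}
The ground field is algebraically closed of characteristic $0$; in Section \ref{last} it is $\mathbb{C}$. Points are closed points. For $b\in B$ and an open set $U\subseteq B$ we write $X_b=\pi^{-1}(b)$, $V_b=V|_{X_b}$ and $X_U=\pi^{-1}(U)$. On a surface, $\cc_1^2$, $\cc_2$ and $\Delta$ are regarded as numbers.

\section{Elliptic surfaces}\label{surfaces}

\subsection{Weierstrass fibrations}
Until the end of Section \ref{higgs}, $\pi:X\to B$ is a morphism from a smooth projective surface onto a smooth irreducible projective curve of genus $g$, whose fibers are integral of arithmetic genus one, and which has a section $\Sigma$. The \emph{fundamental line bundle} $\LL$ is the conormal bundle of $\Sigma\simeq B$. We assume that $d:=\deg\LL\geqslant1$, which is the meaning of non-isotriviality in \cite{BP}.

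We use the following textbook facts \cite{Mir}, \cite[Chapter 7]{Fri}:
\begin{gather}
\pi_\ast\cO_X=\cO_B,\qquad \omega_X\simeq\pi^\ast(\omega_B\otimes\LL),\qquad \Sigma^2=-d;\label{basic}\\
\pi_\ast\cO_X(n\Sigma)\simeq\cO_B\oplus\bigoplus_{i=2}^n\LL^{-i},\qquad \mathrm{R}^1\pi_\ast\cO_X(n\Sigma)=0\qquad(n\geqslant1).\label{images}
\end{gather}
Moreover, a singular fiber has a single singular point, which is a node or a cusp, and so has multiplicity $2$. The discriminant of the Weierstrass equation is a section of $\LL^{12}$, with a simple zero for each nodal fiber and a double zero for each cuspidal one. Thus \emph{there are at least $6d$ singular fibers}.

\subsection{Differentials}
Let $Z\subset X$ be the finite set of singular points of the fibers. It is the set where $\mathrm{d}\pi:\pi^\ast\omega_B\to\Omega_X$ vanishes. Exterior product with $\mathrm{d}\pi$ gives a map
$$
\rho:\Omega_X\to\omega_X\otimes\pi^\ast\omega_B^{-1}\simeq\pi^\ast\LL .
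$$
It vanishes at the points of $Z$, and its kernel on $X\setminus Z$ is $\pi^\ast\omega_B$.

\begin{lemma}\label{nilpotent}
For any vector bundle $V$ on $X$ and any map $\phi:V\to V\otimes\Omega_X$, the twisted endomorphism $A:=(1\otimes\rho)\circ\phi:V\to V\otimes\pi^\ast\LL$ is nilpotent.
\end{lemma}

\begin{proof}
Let $i\geqslant1$. By \eqref{basic}, $\tr(A^i)=\pi^\ast s$ for some $s\in H^0(B,\LL^i)$. Since $A$ vanishes at each $z\in Z$, the section $\pi^\ast s$ vanishes at $z$ to order at least $i$. The fiber through $z$ has multiplicity $2$ at $z$, so $s$ vanishes at $\pi(z)$ to order at least $i/2$. This gives at least $6d\cdot i/2=3id$ zeros, whereas $\deg\LL^i=id$. Hence $\tr(A^i)=0$ for all $i\geqslant 1$, and $A$ is nilpotent.
\end{proof}

When the singular fibers are nodal, the lemma can also be extracted from the computation of the symmetric differentials of $X$ in \cite[Section 8]{CN} and \cite[Proposition 2.6]{BP}, which uses the Kodaira--Spencer map.

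\section{Vector bundles on elliptic surfaces}\label{bundles}

\subsection{Spectral curves}
We recall the definition given in \cite{FMW}. Let $V$ be a bundle of rank $r$ on $X$ with \emph{vertical determinant}, that is, $\det V\simeq\pi^\ast\delta$ for a line bundle $\delta$ on $B$. Let $U\subseteq B$ be a non-empty open set such that $V_b$ is semistable for all $b\in U$. For such $b$ one has $h^0(V(\Sigma)_b)=r$ and $h^1(V(\Sigma)_b)=0$, and the sections of $V(\Sigma)_b$ generate it at the generic point of $X_b$ \cite[Theorem 1.2]{FMW}. So $W:=\pi_\ast V(\Sigma)|_U$ is a vector bundle with fibers $H^0(V(\Sigma)_b)$, and
$$
\ev:\pi^\ast W\to V(\Sigma)|_{X_U}
$$
is an injective map between locally free sheaves of rank $r$. The \emph{spectral curve} of $V$ over $U$ is the divisor $C\subset X_U$ of $\det(\ev)$. When $V$ is fiberwise semistable we may take $U=B$, and the class of $C$ is then given by the following known formula \cite{FMW,BP}.

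\begin{lemma}\label{class}
If $U=B$, then $\cO_X(C)\simeq\cO_X(r\Sigma)\otimes\pi^\ast M$, with $\deg M=\cc_2(V)$.
\end{lemma}

\begin{proof}
The isomorphism holds with $M=\delta\otimes(\det W)^{-1}$. By \eqref{images}, $\chi(\cO_X(\Sigma))=1-g$. As $\det V$ and $\omega_X$ are pulled back from $B$, Riemann--Roch on $B$ and on $X$ gives
\[
r(1-g)+\deg W=\chi(W)=\chi(V(\Sigma))=r(1-g)+\deg\delta-\cc_2(V).\qedhere
\]
\end{proof}

\subsection{Endomorphisms}
For fiberwise regular bundles, Friedman, Morgan and Witten prove that $\pi_\ast\sEnd\,V\simeq\pi_\ast\cO_C$. An inclusion is enough for us, and it can be seen directly.

\begin{lemma}\label{embedding}
Assume that $\ev$ has corank at most $1$ at each point of $X_U$. Then there is an injective homomorphism of $\cO_U$-algebras
$$
(\pi_\ast\sEnd\,V)|_U\hookrightarrow\pi_\ast\cO_C .
$$
\end{lemma}

\begin{proof}
In suitable local frames $\ev=\mathrm{diag}(1,\dots,1,h)$, where $h$ is a local equation of $C$. So $N:=\mathrm{coker}(\ev)$ is a line bundle on $C$. A local section $u$ of $\pi_\ast\sEnd\,V$ acts compatibly on $V(\Sigma)$ and on $W$. It therefore acts on $N$, necessarily as multiplication by a function on $C$. This defines the homomorphism.

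If $u$ acts as zero on $N$, then it factors through a map $V(\Sigma)\to\pi^\ast W$. On each fiber this is a map from a semistable bundle of slope $1$ to a trivial bundle, and so is zero. Hence $u=0$.
\end{proof}

\subsection{Fiberwise regular bundles}
The degree of a sheaf on a fiber is its Euler characteristic. A bundle on a fiber is \emph{regular} if it has the form $\bigoplus_j I_j$, where $I_j$ is an iterated extension of copies of a torsion-free sheaf $\lambda_j$ of rank $1$ and degree $0$, the $\lambda_j$ are pairwise non-isomorphic, and $\dim\mathrm{Hom}(\lambda_j,I_j)=1$. Such a bundle is semistable.

\begin{lemma}\label{corank}
If $V_b$ is regular, then $\ev$ has corank at most $1$ at each point $x\in X_b$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}\subset\cO_{X_b}$ be the ideal of $x$. The sheaf $\mathfrak{m}(\Sigma)$ is torsion-free of rank $1$ and degree $0$, and so is its dual $\lambda$. (This is clear if $x$ is a smooth point of $X_b$; otherwise $\mathfrak{m}(\Sigma)$ is self-dual \cite[Lemma 0.2]{FMW}.) The kernel of $\ev$ at $x$ consists of the sections of $V(\Sigma)_b$ vanishing at $x$, so it is
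$$
H^0(V_b\otimes\mathfrak{m}(\Sigma))\subseteq H^0(V_b\otimes\lambda^\vee)=\bigoplus_j\mathrm{Hom}(\lambda,I_j).
$$
A non-zero map $\lambda\to\lambda_j$ is injective, and hence bijective, since ranks and degrees agree. So only an index $j$ with $\lambda_j\simeq\lambda$ contributes to the sum, which has dimension at most $1$.
\end{proof}

\section{Higgs fields on elliptic surfaces}\label{higgs}

A \emph{Higgs field} on $V$ is an $\cO_X$-linear map $\phi:V\to V\otimes\Omega_X$ with $\phi\wedge\phi=0$. It is \emph{vertical} if it factors through $V\otimes\pi^\ast\omega_B$, and \emph{scalar} if it equals $\mathrm{id}_V\otimes\alpha$ for a global $1$-form $\alpha$ on $X$. The condition $\phi\wedge\phi=0$ will play no role in the proofs.

\subsection{Vertical Higgs fields}
We can now prove (A).

\begin{Prop}\label{vertical}
Let $V$ be a bundle on $X$ with vertical determinant, semistable on a general fiber, and with reduced spectral curve. Then every map $\phi:V\to V\otimes\Omega_X$ is vertical.
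\end{Prop}

\begin{proof}
A reduced curve has finitely many singular points, so we can choose $U$ such that $C\subset X_U$ is smooth and $\LL|_U$ is trivial. Then $\ev$ has corank at most $1$ on $X_U$, since otherwise $\det(\ev)$ would vanish somewhere to order at least $2$. By Lemma \ref{embedding}, $\mathrm{End}(V|_{X_U})$ is a subring of $H^0(C,\cO_C)$, which has no non-zero nilpotents. By Lemma \ref{nilpotent}, $(1\otimes\rho)\circ\phi$ is then zero on $X_U$, and so on $X$. Thus on $X\setminus Z$ the map $\phi$ comes from a section of $\sEnd\,V\otimes\pi^\ast\omega_B$, and this section extends across the finite set $Z$.
\end{proof}

\subsection{Scalar Higgs fields}
Next we prove (B). The degree estimate at the end of the argument is Serre dual to the one in \cite{BP}.

\begin{Prop}\label{scalar}
Let $V$ be a fiberwise regular bundle on $X$ of rank $r\geqslant2$, with vertical determinant and spectral curve $C$. Suppose that one of the following holds:
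\begin{enumerate}
\item[(i)] $C$ is integral and $d\geqslant2g-1$;
\item[(ii)] $C$ is reduced and $\cc_2(V)\geqslant(r-1)d+2g-1$.
\end{enumerate}
Then every map $\phi:V\to V\otimes\Omega_X$ is scalar.
\end{Prop}

\begin{proof}
In case (i) the integral curves $C$ and $\Sigma$ are distinct, because $r\geqslant 2$. Lemma \ref{class} gives $0\leqslant C\cdot\Sigma=\cc_2(V)-rd$, so that (ii) holds as well. We may therefore assume (ii).

By Proposition \ref{vertical}, $\phi$ is vertical. Lemma \ref{corank} allows us to apply Lemma \ref{embedding} with $U=B$. Twisting by $\omega_B$ and taking sections, we get an injection
$$
\mathrm{Hom}(V,V\otimes\pi^\ast\omega_B)\hookrightarrow H^0(C,\pi^\ast\omega_B|_C),
$$
which sends $\mathrm{id}_V\otimes\alpha$ to $\alpha|_C$ for each $\alpha\in H^0(X,\pi^\ast\omega_B)$. So it suffices to show that every section of $\pi^\ast\omega_B|_C$ extends to $X$. The obstruction lies in $H^1(X,\pi^\ast\omega_B(-C))$. By Serre duality, Lemma \ref{class} and \eqref{images}, the dual of this space is
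$$
H^1\bigl(X,\cO_X(r\Sigma)\otimes\pi^\ast(M\otimes\LL)\bigr)\simeq\bigoplus_{i\in\{0,2,\dots,r\}}H^1(B,M\otimes\LL^{1-i}).
$$
It vanishes, since $\deg(M\otimes\LL^{1-i})\geqslant\cc_2(V)-(r-1)d\geqslant 2g-1$.
\end{proof}

\begin{remark}
On the way to (A), \cite[Proposition 4.2]{BP} shows that maps $\phi$ defined only on some $X_U$ are vertical too. We did not need this, but it is easily recovered when $\pi$ has a nodal fiber $E$. Let $t$ be a local parameter of $B$ at $\pi(E)$. A section of $\Omega_X|_E$ induces the zero $1$-form on the normalization $\mathbb{P}^1$ of $E$. Hence it vanishes at the node, and equals $h\,\mathrm{d}t$ elsewhere. In formal coordinates at the node $\mathrm{d}t=\mathrm{d}(xy)$, which has a simple zero on each branch, so $h$ is regular on $\mathbb{P}^1$, and constant. By semicontinuity $h^0(\Omega_X|_{X_b})=1$ for general $b$, and so $\rho$ kills every $1$-form on $X_U$. Trivializing $\LL$ and applying this to $\tr(A^{i-1}\phi)$, we get $\tr(A^i)=0$. Thus Lemma \ref{nilpotent} holds on $X_U$, and so does Proposition \ref{vertical}.
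\end{remark}

\section{Higgs bundles with vanishing discriminant}\label{last}

\subsection{Stability and nefness}
From now on we work over $\mathbb{C}$, and $D$ denotes a smooth irreducible projective curve. For a bundle $E$ on $D$ we write $\mu(E)$ for its slope, and $\mu_{\max}(E)$, $\mu_{\min}(E)$ for the extreme slopes of its Harder--Narasimhan filtration. We need three standard facts about ordinary vector bundles.
\begin{enumerate}
\item[(a)] If there is a non-zero map $E\to E'$ of bundles on $D$, then $\mu_{\min}(E)\leqslant\mu_{\max}(E')$. Also $\mu_{\min}(\sEnd\,E)=\mu_{\min}(E)-\mu_{\max}(E)$, since tensor products of semistable bundles are semistable \cite[Section 6.4]{Laz}.
\item[(b)] A bundle on a projective surface is nef if its pull-back to the normalization of each integral curve has $\mu_{\min}\geqslant0$. This is Hartshorne's criterion \cite[Theorem 6.4.15]{Laz}, applied to one curve at a time.
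\item[(c)] A nef bundle on a smooth projective surface satisfies $0\leqslant\cc_2\leqslant\cc_1^2$ \cite[Theorem 2.5 and Corollary 2.6]{DPS}.
\end{enumerate}

Let $T$ be a bundle on $D$ and $\theta:E\to E\otimes T$ a map. The pair $(E,\theta)$ is \emph{semistable} if $\mu(S)\leqslant\mu(E)$ for every non-zero subbundle $S$ with $\theta(S)\subseteq S\otimes T$. For $T=\omega_D$ this is the semistability of Higgs bundles. The next lemma is Nitsure's boundedness argument \cite{Nit}; the case $t=0$ is the idea behind the treatment of varieties with nef tangent bundle in \cite{BL}.

\begin{lemma}\label{gap}
Let $(E,\theta)$ be semistable of rank $r$, and let $T$ be an iterated extension of line bundles of degree at most $t$, where $t\geqslant0$. Then $\mu_{\min}(\sEnd\,E)\geqslant-(r-1)t$.
\end{lemma}

\begin{proof}
Let $E_1\subset\dots\subset E_m=E$ be the Harder--Narasimhan filtration, with slopes $\mu_1>\dots>\mu_m$. For $i<m$ we have $\mu(E_i)>\mu(E)$, so $\theta$ induces a non-zero map $E_i\to(E/E_i)\otimes T$. Hence there is a non-zero map $E_i\to(E/E_i)\otimes T'$, where $T'$ is one of the given line bundles. By (a), $\mu_i\leqslant\mu_{i+1}+t$. Summing over $i$ gives $\mu_m-\mu_1\geqslant-(r-1)t$.
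\end{proof}

\subsection{The conjecture on elliptic surfaces}
Now let $\pi:X\to B$ be \emph{any} elliptic surface, that is, a morphism from a smooth projective surface onto a smooth curve of genus $g$ whose general fiber $F$ is a smooth connected curve of genus one. Since $\omega_X$ is trivial on the generic fiber, there is a canonical divisor $K_X$ supported on fibers. By Kodaira's classification, applied to the relatively minimal model, each component of a fiber has geometric genus at most $1$ \cite[Chapter 7]{Fri}.

The point is that the size of $\Omega_X$ along a curve is controlled by the degree of that curve over $B$ alone.

\begin{lemma}\label{cotangent}
There is an integer $c\geqslant0$ such that, for each $f:D\to X$ with $n:=\deg f^\ast\cO_X(F)>0$, the bundle $f^\ast\Omega_X$ is an extension of two line bundles of degree at most $cn$.
\end{lemma}

\begin{proof}
The zero scheme of $\mathrm{d}\pi:\pi^\ast\omega_B\to\Omega_X$ is supported on finitely many fibers. So there is an effective divisor $\mathfrak{a}$ on $B$, of degree $a$ say, such that $\pi^\ast\mathfrak{a}$ contains this scheme and $K_X\leqslant\pi^\ast\mathfrak{a}$. As $f(D)$ is not contained in a fiber, the map $f^\ast\pi^\ast\omega_B\to f^\ast\Omega_X$ has at most $an$ zeros, counted with multiplicity, and $\deg f^\ast\Omega_X\leqslant an$. The saturation $T'$ of the image of this map therefore satisfies
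$$
(2g-2)n\leqslant\deg T'\leqslant(a+2g-2)n,\qquad \deg(f^\ast\Omega_X/T')\leqslant(a-2g+2)n .
$$
Take $c=a+|2g-2|$.
\end{proof}

\begin{Prop}\label{discriminant}
Every curve-semistable Higgs bundle $(V,\phi)$ on an elliptic surface $X$ has $\Delta(V)=0$.
\end{Prop}

\begin{proof}
Let $r$ be the rank of $V$, let $f:D\to X$ be the normalization of an integral curve in $X$, and let $n=\deg f^\ast\cO_X(F)$. We claim that
\begin{equation}\label{bound}
\mu_{\min}(f^\ast\sEnd\,V)\geqslant-(r-1)cn .
\end{equation}
If $n=0$, the curve lies in a fiber, so $\deg\omega_D\leqslant0$. Then Lemma \ref{gap} applies to the Higgs bundle $f^\ast(V,\phi)$, with $t=0$.

If $n>0$, let $\theta:f^\ast V\to f^\ast V\otimes f^\ast\Omega_X$ be the pull-back of $\phi$ as a map of sheaves. The Higgs field of $f^\ast(V,\phi)$ is obtained by composing $\theta$ with $f^\ast\Omega_X\to\omega_D$, so it preserves every subbundle preserved by $\theta$. Hence the pair $(f^\ast V,\theta)$ is semistable, and Lemmas \ref{gap} and \ref{cotangent} give \eqref{bound}.

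By \eqref{bound} and (b), the bundle $G:=\sEnd\,V\otimes\cO_X((r-1)cF)$ is nef. Since $\cc_1(\sEnd\,V)=0$ and $F^2=0$, we have $\cc_1(G)^2=0$ and $\cc_2(G)=\cc_2(\sEnd\,V)=\Delta(V)$. So (c) gives $\Delta(V)=0$.
\end{proof}

Together with the known implications recalled in the Introduction, this proves Conjecture \ref{conj} on $X$. In particular we obtain (C), for which only the following consequence is needed, because the bundles in (C) have $\cc_2(V)\geqslant rd+2g>0$.

\begin{corollary}
Let $(V,\phi)$ be a Higgs bundle on $X$ with vertical determinant and $\cc_2(V)\neq0$. Then $f^\ast(V,\phi)$ is unstable for some $f:D\to X$.
\end{corollary}

\begin{proof}
Here $\cc_1(V)^2=0$, so $\Delta(V)=2r\cc_2(V)\neq0$, and Proposition \ref{discriminant} applies.
\end{proof}

\end{document}
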